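\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\chara}{char}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Rigidity of Linear Strands via Leading Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a polynomial ring in characteristic zero or an exterior algebra over an infinite field, and let $I\subset R$ be a graded ideal. Murai and Singla showed that an equality between graded Betti numbers of $R/I$ and $R/\Gin(I)$ in homological degree $i>1$ propagates along its strand, and they determined when two whole strands agree. We give a short proof of these theorems, and of their versions for modules, which treats both rings at once. It consists in multiplying a Koszul or Cartan cocycle by a variable and reading off its leading coefficient. Over the exterior algebra it also shows that the difference of the Betti numbers is nondecreasing along each strand.
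\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to simplify the proof of the rigidity theorems of Murai and Singla \cite{MS} for graded Betti numbers.

Let $K$ be a field, and let $R$ denote either the polynomial ring $S$ or the exterior algebra $E$ over $K$ on variables $x_1,\dots,x_n$ of degree $1$. For a finitely generated graded left $R$-module $M$ put $\beta_{i,j}(M)=\dim_K\Tor_i^R(K,M)_j$. All ideals are graded and proper, and $I_{\langle k\rangle}$ is the ideal generated by $I_k$. An ideal $I$ generated in degree $k$, possibly zero, has a \emph{linear resolution} if $\beta_{i,i+l}(R/I)=0$ for all $i\geq1$ and $l\geq k$.

When $K$ is infinite, let $\Gin(I)$ be the generic initial ideal of $I$ for the reverse lexicographic order with $x_1>\dots>x_n$, and set
$$\Delta_{i,k}=\beta_{i,i+k}\big(R/\Gin(I)\big)-\beta_{i,i+k}(R/I).$$
These numbers are nonnegative. For $R=E$, and for $R=S$ in characteristic zero, Aramova, Herzog and Hibi \cite{Stable} showed that they all vanish exactly when every $I_{\langle k\rangle}$ has a linear resolution. Answering a question of Conca \cite{C}, Conca, Herzog and Hibi \cite{CHH} proved that if the $i$-th total Betti numbers of $S/I$ and $S/\Gin(I)$ agree for some $i\geq 1$, then so do all later ones. Murai and Singla refined both results to a single strand, as follows.

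\begin{Theorem}[{\cite[Corollaries 2.3 and 4.4, Theorem 0.1]{MS}}]\label{main}
Assume that $K$ is infinite, and that $\chara K=0$ if $R=S$. Let $I\subset R$ be a graded ideal and $k\geq0$.
\begin{itemize}
\item[(a)] Suppose that $\Delta_{i,k}=0$ for some $i>1$. Then $\Delta_{q,k}=0$ for all $q\geq i$ if $R=S$, and for all $q\geq1$ if $R=E$.
\item[(b)] The following are equivalent:
\begin{itemize}
\item[(i)] $\Delta_{i,k}=0$ for all $i\geq1$;
\item[(ii)] both $I_{\langle k\rangle}$ and $I_{\langle k+1\rangle}$ have a linear resolution;
\item[(iii)] $\Delta_{1,k}=\Delta_{1,k+1}=0$.
\end{itemize}
\end{itemize}
\end{Theorem}

The proof in \cite{MS} follows the method of \cite{CHH}. It runs through the long exact homology sequences of all initial segments of a generic sequence of linear forms, and solves the resulting recursions. It then applies a vanishing lemma, which is proved by an inductive diagram chase. All of this is done twice, for Koszul homology and for Cartan homology. The proof also relies on the Eliahou--Kervaire formula \cite{EK}, its exterior analogue, and Green's Crystallization Principle \cite{G}. Related exterior results in \cite{KK,NRV} use the same long exact sequences.

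None of these tools is needed below. We work with one complex, the dual of the Koszul or Cartan complex of all the variables. The leading coefficient of a cocycle must satisfy some evident linear equations, and this gives the upper bound for the Betti numbers. Multiplying the cocycle by a variable does not change its leading coefficient, and this gives rigidity. The argument works for any module, any field and any basis of $R_1$, so it also proves the module theorems \cite[Theorems 2.1 and 4.3]{MS}, without their genericity assumption.

We quote only three classical facts. The Koszul and Cartan complexes compute $\Tor$. Generic initial ideals are strongly stable. Finally, passing to $\Gin$ preserves regularity; as in \cite{MS}, this is needed for the implication (ii) $\Rightarrow$ (iii), and we use it nowhere else.

The ingredients have well-known sources. The bound by annihilator numbers is that of \cite{CHH,MS}. Viewing the dual complex as a complex of modules over the Koszul dual algebra is the Bernstein--Gelfand--Gelfand construction (see \cite{EFS}). Our count of cocycles is modelled on the inequality in \'E.~Cartan's test for involution (see \cite{BCG,Se}), which is essentially its case $R=S$, $i=1$. The division by the last variable in Lemma \ref{lead}(c) is the device of Bayer and Stillman \cite{BS}.

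In \S1 we express the gap between a Betti number and its upper bound through leading coefficients. In \S2 we deduce rigidity for modules. In \S3 we pass to generic initial ideals and prove Theorem \ref{main}(a), and in \S4 we prove Theorem \ref{main}(b).

\section{Leading coefficients and a bound for the Betti numbers}

In this section and the next, $K$ is any field, $M$ is a finitely generated graded left $R$-module, and $y_1,\dots,y_n$ is any basis of $R_1$. The two cases differ only in the following notation. Let $T$ be the algebra on variables $\xi_1,\dots,\xi_n$, and $j'$ the integer, given by
$$
\begin{array}{lll}
R=S:&\quad T\text{ is the exterior algebra},&\quad j'=j-1;\\
R=E:&\quad T\text{ is the polynomial ring},&\quad j'=j.
\end{array}
$$
Monomials of $T$ are written with their indices in nondecreasing order. If $j=\min(\mu)$ is the least index occurring in a monomial $\mu\neq1$, put $\lambda(\mu)=j'$. Put $\lambda(1)=n$. Splitting off the first variable, we see that
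\begin{equation}\label{split}
\begin{gathered}
\text{the monomials of degree $i\geq 1$ are, each exactly once, the products}\\
\xi_j\mu\quad\text{with }\deg\mu=i-1\text{ and }1\leq j\leq\lambda(\mu).
\end{gathered}
\end{equation}

Let $M^{(j)}=M/(y_1,\dots,y_j)M$ and $h_{j,k}=\dim_K M^{(j)}_k$ for $0\leq j\leq n$. For $j\geq1$, the \emph{annihilator number} $\alpha_{j,k}$ is the dimension of the kernel of the multiplication map
$$y_j\colon M^{(j')}_k\longrightarrow M^{(j-1)}_{k+1}.$$
For a generic basis these are the generic annihilator numbers of \cite{MS}. The cokernel of this map is $M^{(j)}_{k+1}$, so
\begin{equation}\label{alpha}
\alpha_{j,k}=h_{j',k}+h_{j,k+1}-h_{j-1,k+1}.
\end{equation}
For $i\geq1$, the upper bound considered in \cite{MS} is
$$
b_{i,k}=\sum_{\deg\nu=i}\alpha_{\min(\nu),k}=
\begin{cases}
\sum_{j=1}^n\binom{n-j}{i-1}\alpha_{j,k}&\text{if }R=S,\\[4pt]
\sum_{j=1}^n\binom{n-j+i-1}{i-1}\alpha_{j,k}&\text{if }R=E,
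\end{cases}
$$
where $\nu$ runs over the monomials of $T$ of degree $i$.

Let $M_k^*=\Hom_K(M_k,K)$. For $f\in M_k^*$, let $fy_j\in M_{k-1}^*$ be the functional $m\mapsto f(y_jm)$. Define
$$
C_{i,k}=T_i\otimes_K M_k^*,\qquad
d\colon C_{i,k}\to C_{i+1,k-1},\qquad
d(\mu\otimes f)=\sum_{j=1}^n\xi_j\mu\otimes fy_j .
$$
This is the graded $K$-dual of the Koszul complex ($R=S$) or the Cartan complex ($R=E$) of $y_1,\dots,y_n$ with values in $M$. Those complexes compute $\Tor^R(K,M)$ (see \cite[\S1.6]{BH} and \cite[Theorem 2.2]{AHH}), so the cohomology at $C_{i,k}$ has dimension $\beta_{i,i+k}(M)$. Writing $Z_{i,k}\subset C_{i,k}$ for the kernel of $d$, we get
\begin{equation}\label{betti}
\beta_{i,i+k}(M)=\dim Z_{i,k}+\dim Z_{i-1,k+1}-\dim C_{i-1,k+1}\qquad(i\geq1).
\end{equation}

Order the monomials of $T_i$ reverse lexicographically, with $\xi_1>\dots>\xi_n$. For a monomial $\mu$ of degree $i$, let $L_{\mu,k}\subset M_k^*$ be the vector space of the \emph{leading coefficients} $f_\mu$ of all cocycles of the form
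\begin{equation}\label{omega}
\omega=\sum_{\nu\leq\mu}\nu\otimes f_\nu\in Z_{i,k},
\end{equation}
where $f_\mu=0$ is allowed. Filtering $Z_{i,k}$ by $\mu$ gives
\begin{equation}\label{count}
\dim Z_{i,k}=\sum_{\deg\mu=i}\dim L_{\mu,k}.
\end{equation}
We compare $L_{\mu,k}$ with the spaces
$$P_{j,k}=\{f\in M_k^*: fy_1=\dots=fy_j=0\}.$$
Note that $P_{j,k}$ is the dual of $M^{(j)}_k$, so it has dimension $h_{j,k}$.

\begin{Lemma}\label{lead}
Let $\mu$ be a monomial of $T$.
\begin{itemize}
\item[(a)] $L_{\mu,k}\subset P_{\lambda(\mu),k}$, with equality for $\mu=1$.
\item[(b)] If $\mu\xi_j$ is a monomial, then $L_{\mu,k}\subset L_{\mu\xi_j,k}$.
\item[(c)] If $R=E$, then $L_{\mu,k}=L_{\mu\xi_n,k}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $\omega$ be as in \eqref{omega}, and let $j\leq\lambda(\mu)$. The coefficient of the monomial $\xi_j\mu$ in $d\omega$ is
$$f_\mu y_j+\sum_{l>j,\ \xi_l\mid\mu}\pm f_{\xi_j\mu/\xi_l}\,y_l .$$
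Each $\xi_j\mu/\xi_l$ is larger than $\mu$, so it does not occur in $\omega$. Hence $f_\mu y_j=0$. For $\mu=1$, observe that $1\otimes f$ is a cocycle exactly when all $fy_j$ vanish.

(b) The map $d$ commutes with right multiplication by $\xi_j$. So if $\omega$ is as in \eqref{omega}, then $\omega\xi_j$ is a cocycle. It equals $\mu\xi_j\otimes f_\mu$ plus terms with smaller monomials.

(c) In the reverse lexicographic order, every monomial $\nu\leq\mu\xi_n$ is divisible by $\xi_n$. So a cocycle $\mu\xi_n\otimes f+(\text{smaller terms})$ equals $\omega\xi_n$ with $\omega=\mu\otimes f+(\text{smaller terms})$. Since $(d\omega)\xi_n=0$ and $T$ is a polynomial ring, $d\omega=0$. This gives the inclusion opposite to (b).
\end{proof}

By Lemma \ref{lead}(a) we may define the \emph{defects} of $M$ as
$$c_{i,k}=\sum_{\deg\mu=i}\dim\big(P_{\lambda(\mu),k}/L_{\mu,k}\big)\geq0,$$
and we have $c_{0,k}=0$.

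\begin{Proposition}\label{gap}
For all $i\geq1$ and all $k$,
$$b_{i,k}-\beta_{i,i+k}(M)=c_{i,k}+c_{i-1,k+1}.$$
\end{Proposition}

\begin{proof}
By \eqref{alpha} and \eqref{split},
\begin{align*}
b_{i,k}&=\sum_{\deg\nu=i}h_{\lambda(\nu),k}
+\sum_{\deg\mu=i-1}\ \sum_{j=1}^{\lambda(\mu)}(h_{j,k+1}-h_{j-1,k+1})\\
&=\sum_{\deg\nu=i}h_{\lambda(\nu),k}
+\sum_{\deg\mu=i-1}h_{\lambda(\mu),k+1}-\dim C_{i-1,k+1}.
\end{align*}
Subtract \eqref{betti} and use \eqref{count}.
\end{proof}

\section{Rigidity for modules}

We now see that a vanishing defect propagates, and deduce the module form of the rigidity theorem.

\begin{Proposition}\label{rigid}
Let $i\geq1$.
\begin{itemize}
\item[(a)] If $c_{i,k}=0$, then $c_{i+1,k}=0$.
\item[(b)] If $R=E$, then $c_{i,k}\leq c_{i+1,k}$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Write a monomial $\nu$ of degree $i+1$ as $\mu\xi_j$, where $\xi_j$ is its last variable. Since $i\geq1$, the monomials $\mu$ and $\nu$ have the same first variable, so $\lambda(\mu)=\lambda(\nu)$. The hypothesis and Lemma \ref{lead} give
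$$P_{\lambda(\nu),k}=P_{\lambda(\mu),k}=L_{\mu,k}\subset L_{\nu,k}\subset P_{\lambda(\nu),k}.$$

(b) We have $\lambda(\mu\xi_n)=\lambda(\mu)$. By Lemma \ref{lead}(c), the monomial $\mu\xi_n$ therefore contributes to $c_{i+1,k}$ exactly what $\mu$ contributes to $c_{i,k}$.
\end{proof}

\begin{Theorem}\label{module}
Suppose that $\beta_{i,i+k}(M)=b_{i,k}$ for some $i>1$. Then $\beta_{q,q+k}(M)=b_{q,k}$ for all $q\geq i$. If $R=E$, then this equality holds for all $q\geq1$.
\end{Theorem}

\begin{proof}
Proposition \ref{gap} gives $c_{i,k}=c_{i-1,k+1}=0$. As $i-1\geq1$, Proposition \ref{rigid}(a) gives $c_{q,k}=c_{q-1,k+1}=0$ for all $q\geq i$. If $R=E$, Proposition \ref{rigid}(b) and $c_{0,k+1}=0$ give the same for $1\leq q<i$. Apply Proposition \ref{gap} again.
\end{proof}

\section{Rigidity for generic initial ideals}

From now on $K$ and $I$ are as in Theorem \ref{main}. After a generic change of coordinates we may assume that $J=\Gin(I)$ is the initial ideal $\ini(I)$. We take $y_j=x_{n+1-j}$.

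The monomial ideal $J$ is \emph{strongly stable}: if $u\in J$ is a monomial, $x_p$ divides $u$ and $q<p$, then $x_q(u/x_p)\in J$. See \cite[Theorems 15.20 and 15.23]{E} for $S$ and \cite[Proposition 1.7]{AHH} for $E$. Let $m(u)$ be the largest index of a variable dividing $u$.

The next lemma is known \cite{CHH,MS}. Rigidity allows us to prove it by looking only at the generators of $J$.

\begin{Lemma}\label{gin}
For $i\geq1$ and $k\geq0$ one has $b_{i,k}(R/I)=\beta_{i,i+k}(R/J)$.
\end{Lemma}

\begin{proof}
In the reverse lexicographic order, a homogeneous element lies in $(x_p,\dots,x_n)$ as soon as its initial monomial does. Hence
$$\ini\big(I+(x_p,\dots,x_n)\big)=J+(x_p,\dots,x_n).$$
So $R/I$ and $R/J$ have the same numbers $h_{j,k}$, and by \eqref{alpha} the same numbers $\alpha_{j,k}$ and $b_{i,k}$. By Proposition \ref{gap}, it remains to show that the defects of $R/J$ vanish.

Let $p=n+1-j$. The kernel defining $\alpha_{j,k}(R/J)$ has a monomial basis. Multiplication by $x_p$ matches this basis, up to sign, with the monomials $u\in J$ of degree $k+1$ such that $m(u)=p$ and $u/x_p\notin J$. These are exactly the minimal generators of $J$ of degree $k+1$ with $m(u)=p$. Indeed, if $u/x_q\in J$ for some $q<p$, then $u/x_p\in J$ by strong stability. Summing over $j$, we get
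$$b_{1,k}(R/J)=\beta_{1,1+k}(R/J).$$
By Proposition \ref{gap} this says that $c_{1,k}(R/J)=0$ for all $k\geq0$. By Proposition \ref{rigid}(a), $c_{i,k}(R/J)=0$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemma \ref{gin}, this is Theorem \ref{module} for $M=R/I$.
\end{proof}

In what follows $\alpha_{j,k}$, $b_{i,k}$ and $c_{i,k}$ refer to $M=R/I$. Lemma \ref{gin} turns Proposition \ref{gap} into
\begin{equation}\label{delta}
\Delta_{i,k}=c_{i,k}+c_{i-1,k+1}\quad(i\geq1,\ k\geq 0),\qquad\text{in particular}\quad\Delta_{1,k}=c_{1,k}.
\end{equation}

\begin{Remark}
For $R=E$, equation \eqref{delta} and Proposition \ref{rigid}(b) give
$$\Delta_{1,k}\leq\Delta_{2,k}\leq\Delta_{3,k}\leq\cdots,$$
which sharpens the exterior case of Theorem \ref{main}(a). For $R=S$, equation \eqref{delta} identifies $c_{i,k}$ with the cancellation number $c_{i,i+k}(I)$ of \cite[\S6]{MS}. Thus Proposition \ref{rigid}(a) also contains \cite[Theorem 6.4]{MS}.
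\end{Remark}

\begin{Example}
For $I=(x_1^2,x_2^2)\subset S=K[x_1,x_2]$ we have $J=(x_1^2,x_1x_2,x_2^3)$. The only nonzero defect is $c_{1,2}=1$, and the only nonzero differences are $\Delta_{1,2}=\Delta_{2,1}=1$. Since $\Delta_{1,1}=0$, the hypothesis $i>1$ cannot be dropped. Since $\Delta_{2,2}=0$, an equality over $S$ need not propagate to smaller homological degrees.
\end{Example}

\section{Linear components}

To finish the proof we must interpret the condition $\Delta_{1,k}=0$. Here we use that $I$ and $\Gin(I)$ have the same regularity, by \cite[Theorem 2.4]{BS} for $S$ and by \cite[Theorem 5.3]{AH} for $E$. We need only this consequence: \emph{if $I$ is generated in degree $k$ and has a linear resolution, then $\Gin(I)$ is generated in degree $k$.}

The following statement is \cite[Proposition 5.5]{MS}. In place of the Crystallization Principle we use an induction on the degree, like the one in the proof of \cite[Proposition 2.6]{MS}.

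\begin{Proposition}\label{linear}
For $k\geq0$, one has $\Delta_{1,k}=0$ if and only if $I_{\langle k\rangle}$ has a linear resolution.
\end{Proposition}

\begin{proof}
Counting minimal generators of degree $k+1$, and using $\dim I_{k+1}=\dim J_{k+1}$, we find
$$\Delta_{1,k}=\dim(R_1I_k)-\dim(R_1J_k).$$
The right side depends only on $I_k$. So we may assume that $I=I_{\langle k\rangle}$, and then
$$\Delta_{1,l}=\beta_{1,1+l}(R/J)\qquad\text{for all }l\geq k.$$
If $I$ has a linear resolution, then $J$ is generated in degree $k$, and so $\Delta_{1,k}=0$.

Conversely, suppose that $\Delta_{1,l}=0$ for some $l\geq k$. By Lemma \ref{gin}, $\sum_j\alpha_{j,l}=b_{1,l}=\beta_{1,1+l}(R/J)=0$. So every $\alpha_{j,l}$ vanishes, and Proposition \ref{gap} becomes
$$\beta_{i,i+l}(R/I)+c_{i,l}+c_{i-1,l+1}=0\qquad\text{for all }i\geq1.$$
Hence $\beta_{i,i+l}(R/I)=0$ for all $i\geq1$, and the case $i=2$ gives $\Delta_{1,l+1}=c_{1,l+1}=0$. If $\Delta_{1,k}=0$, induction on $l$ now shows that $\beta_{i,i+l}(R/I)=0$ for all $i\geq1$ and $l\geq k$. That is, $I$ has a linear resolution.
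\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By \eqref{delta}, condition (i) says that $c_{i,k}=c_{i,k+1}=0$ for all $i\geq1$, while (iii) says that $c_{1,k}=c_{1,k+1}=0$. These are equivalent by Proposition \ref{rigid}(a). Conditions (ii) and (iii) are equivalent by Proposition \ref{linear}.
\end{proof}

\end{document}
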